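\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
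\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Galois conjugates of log Calabi-Yau pairs]{Galois conjugates of log Calabi-Yau pairs.\\ Roots of unity and the mirror construction of universal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the deformation class of a smooth log Calabi-Yau pair with maximal boundary need not be invariant under Galois conjugation.
Every cyclotomic field is the field of definition of a class of threefold pairs, and every abelian number field occurs in some dimension.
This disproves, in each dimension at least three, the conjecture of Hacking-Keel-Yu and Keel-White-Yu that the universal family of such pairs is obtained by applying the mirror construction twice.
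We also construct a rigid pair whose boundary supports an ample divisor, and whose interior contains a torus and is not isomorphic to one of its conjugates.
The proofs use Halphen surfaces, the quintic del Pezzo surface, algebraic cuts and mixed Hodge theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns a prediction of mirror symmetry about moduli spaces.
Counts of rational curves in a log Calabi-Yau variety are the structure constants of a commutative algebra, whose spectrum is called the \emph{mirror family} (see \cite{GHK,GS,KY,KWY}).
Mirror symmetry is expected to be a duality, so a second application of the construction should return the original variety together with its deformations.
Hacking, Keel, White and Yu turned this expectation into a precise proposal for the universal family over the moduli space of polarized log Calabi-Yau pairs.

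The proposal is hard to test directly, because the intermediate mirror is singular and its curve counts are rarely computable.
Here we test it arithmetically.
Whatever their values, the counts are rational numbers, so the resulting family is defined over $\Q$.
We construct pairs whose deformation classes are not defined over $\Q$.

\bigskip
We fix some terminology before stating the results.

A \emph{maximal pair} $(X,E)$ consists of a connected smooth complex projective variety $X$ and a normal crossing divisor $E\in|-K_X|$ with smooth components and a 0-stratum.
Its \emph{interior} is $X\setminus E$.
The pair is \emph{positive} if $E$ is the support of an effective ample divisor.
A \emph{family of maximal pairs} is a smooth projective morphism with a relative normal crossing divisor, whose complex fibers are maximal pairs.
Families over connected bases of finite type generate the relation of \emph{deformation equivalence}.
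An automorphism $\sigma$ of the field $\C$ takes $(X,E)$ to a maximal pair $(X^\sigma,E^\sigma)$, and so $\Aut(\C)$ acts on deformation classes.
The \emph{field of definition} of a class is the fixed field of its stabilizer.

Let $L$ be an ample line bundle on $X$, and $\Theta\in|L|$ a divisor containing no 0-stratum of $E$.
Let $Q$ be the connected component of the moduli space of such triples that contains $(X,E,\Theta)$, and $\overline Q$ its closure in the moduli space of stable pairs.
It is conjectured in \cite[Conjectures 1.1 and 1.2]{HKY} that $Q$ is unirational and that $\overline Q$ has a finite cover by a toric variety.
The reason given for these conjectures is the following construction, which we recall in Section \ref{sec:review}.
It was outlined in \cite{HKY}, and is formulated in \cite[\S 1]{KWY} under the heading ``Universal family for the pipe dream''.

\begin{conj}[Hacking-Keel-Yu, Keel-White-Yu]\label{conj:universal}
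The family over the toric stack of the secondary fan, obtained from $(X,E,L)$ by applying the mirror construction twice, has $(X,E,L)$ as a fiber.
It induces a finite surjection from this toric stack onto $\overline Q$.
\end{conj}

\begin{thm}[Roots of unity]\label{thm:roots}
Let $N\ge3$ and let $K$ be the $N$-th cyclotomic field.
There is a three-dimensional pair $(X,E)$ over $K$ whose base changes $(X_\iota,E_\iota)$ along the embeddings $\iota\colon K\to\C$ are maximal pairs with the following properties:
\begin{enumerate}
\item No two of them are deformation equivalent.
\item Let $B$ be a geometrically irreducible variety over $\Q$, let $\cX\to B$ be flat and projective, and let $\cE\subset\cX$ be a closed subscheme flat over $B$.
Then no fiber of $(\cX,\cE)$ over $B(\C)$ is isomorphic to $(X_\iota,E_\iota)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:false}
Conjecture \ref{conj:universal} is false in every dimension $n\ge3$.
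In dimension three, already its first assertion is false.
Moreover, every abelian number field is the field of definition of a deformation class of maximal pairs.
\end{cor}

The interiors of these threefolds contain complete curves, and one might hope that positivity removes the phenomenon.
Indeed, Hacking and Keel \cite{HK} conjectured that mirror symmetry is an involution on the deformation types of interiors of positive maximal pairs.
Our second theorem shows that the phenomenon persists, even for interiors containing a torus as in \cite{KY}.

\begin{thm}[A positive example]\label{thm:positive}
There is a positive maximal pair of dimension $33$ whose interior $W$ has the following properties:
\begin{enumerate}
\item $W$ contains a Zariski open algebraic torus.
\item Any maximal pair with interior $W$ is, up to isomorphism, the only member of its deformation class.
\item If $\sigma\in\Aut(\C)$ sends $\sqrt5$ to $-\sqrt5$, then $W^\sigma$ is not isomorphic to $W$.
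\end{enumerate}
\end{thm}

\begin{cor}\label{cor:involution}
The varieties $W$ and $W^\sigma$ have isomorphic mirror algebras, but they are not connected by any sequence of deformations of maximal pairs and isomorphisms of interiors.
So the mirror construction is not an involution on positive maximal pairs.
Conjecture \ref{conj:universal} also fails for positive pairs.
\end{cor}

Our examples do not contradict the unirationality of $Q$, or the existence of some toric cover of $\overline Q$.
We leave these two conjectures open.

The mechanism behind Theorem \ref{thm:roots} is as follows.
A Halphen surface $S$ can contain an anticanonical cycle whose normal bundle is an $N$-th root of unity.
This relation disappears under a general deformation of $S$.
However, it is witnessed by a curve $C\subset S$.
If we blow up $C\times\{0\}$ in $S\times\bbP^1$, the exceptional divisor defines a line bundle that survives every deformation and keeps the relation in force.

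For Theorem \ref{thm:positive}, we start from the complement of a pentagon of lines in the quintic del Pezzo surface, and divide by the rotation of order five.
The quotient has two singular points, which are exchanged by conjugation but by no automorphism.
We realize it as the quotient of a smooth affine variety $W$ by a torus, with different stabilizers over the two points.
The main difficulty is to compactify $W$ by a normal crossing \emph{anticanonical} divisor, since the obvious choices of $W$ acquire quotient singularities at infinity.
We solve this by writing the singularity $A_4$ as the end of a tower of thirty $\Gm$-quotients of $\bbA^{32}$, each with weights $0$ and $\pm1$, and compactifying one step at a time.

All the fields of definition that we determine are abelian, and it is natural to expect that mirror families only need to be twisted by roots of unity.
This suggests the following statement.

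\begin{conj}
The field of definition of every deformation class of maximal pairs is an abelian extension of $\Q$.
\end{conj}

\bigskip
\paragraph{\textbf{Related works}}
The toric cover was constructed for certain del Pezzo pairs in \cite{HKY}, and for all surfaces by Alexeev-Arg\"uz-Bousseau \cite{AAB}; see also Tran \cite{Tran}.
In dimension two every deformation class is defined over $\Q$, by the existence of toric models \cite[Proposition 1.3]{GHK}, so the dimension in Theorem \ref{thm:roots} is the least possible.
Distinguishing a variety from its conjugates is an idea of Serre \cite{Serre}.
It was applied to components of moduli of surfaces of general type by Easton-Vakil \cite{EV} and Bauer-Catanese-Grunewald \cite{BCG}.
Our root of unity is a value of the period point of \cite{GHKmoduli}.
Torsion of a similar nature appears in the gluing data of Gross-Siebert \cite{GS06}, in the cusps of moduli of K3 surfaces studied by Scattone \cite{Scattone}, and in the discrete torsion of Vafa-Witten \cite{VW}.
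The compactification in Section \ref{sec:toric} is a relative form of the cuts of Lerman \cite{Lerman} and Edidin-Graham \cite{EG}, and the rings $B\langle w\rangle$ used there are the suspensions of Kaliman-Zaidenberg \cite{KZ}.

\section{Review of mirror families}\label{sec:review}

We need very little about mirror families.
We isolate it here, and deduce a constraint on the deformation classes that they can produce.

The mirror algebra of a maximal pair is a free module over a monoid ring $\Q[P]$ of numerical curve classes, or a completion of such a module.
It has a basis $\theta_q$ indexed by the integer points of the dual cone complex of the boundary, and
\[\theta_p\,\theta_q=\sum_{r,\beta}N^\beta_{pqr}\,z^\beta\,\theta_r .\]
The coefficients $N^\beta_{pqr}$ are rational numbers.
They are virtual counts of punctured logarithmic curves in \cite{GS}, and counts of non-archimedean disks in \cite{KY,KWY}.

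In Conjecture \ref{conj:universal}, one first restricts the mirror family to a one-parameter formal family using $L$, and takes a relative dlt model.
Counts of disks in this model and in its flops define graded algebras of the same shape, with integer structure constants.
Their projective spectra glue to a family $\cX$ over a toric Deligne-Mumford stack.
The boundary $\cE\subset\cX$ is cut out by an ideal spanned by a subset of the basis (see \cite[\S 1]{HKY} and \cite[\S 1]{KWY}).

We will use only two consequences of these definitions.
\begin{enumerate}
\item[(M1)] The family $(\cX,\cE)$ is defined over $\Q$, and both $\cX$ and $\cE$ are flat over the base.
After pulling back along a smooth cover of the stack by a toric variety, we may assume that the base is a geometrically irreducible variety over $\Q$.
\item[(M2)] Conjugate pairs have isomorphic mirror algebras.
Indeed, the definitions make no use of the topology of $\C$, and $\sigma$ identifies the cone complexes, the curve classes and the moduli spaces of the two pairs.
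\end{enumerate}

\begin{lem}\label{lem:invariant}
Let $(\cX,\cE)\to B$ be as in Theorem \ref{thm:roots}(2).
There is a dense open subset $B^\circ\subset B$ with the following property: if the fiber over some point of $B^\circ(\C)$ is a maximal pair, then its deformation class is fixed by $\Aut(\C)$.
\end{lem}
\begin{proof}
By constructibility and generic smoothness of the strata, there is a dense open subset $B^\circ$, defined over $\Q$, such that either no complex fiber over $B^\circ$ is a maximal pair, or the restriction to $B^\circ_\C$ is a family of maximal pairs.
Assume the latter.
Since $B^\circ_\C$ is connected, all its fibers are deformation equivalent.
For $b\in B^\circ(\C)$, the conjugate by $\sigma$ of the fiber over $b$ is the fiber over $\sigma(b)\in B^\circ(\C)$.
\end{proof}

\begin{rem}\label{rem:surjection}
Suppose that the second assertion of Conjecture \ref{conj:universal} holds for $(X,E,L)$.
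Then the fibers over a Zariski dense set of complex points are deformation equivalent to $(X,E)$.
By (M1) and Lemma \ref{lem:invariant}, the deformation class of $(X,E)$ is fixed by $\Aut(\C)$.
\end{rem}

\section{Threefold constructions}\label{sec:threefold}

This section contains the proofs of Theorem \ref{thm:roots} and Corollary \ref{cor:false}.
Constructions \ref{const:Halphen} and \ref{const:threefold} define the pairs.
Proposition \ref{prop:nu} shows that they remember a root of unity under deformation, and Proposition \ref{prop:unsmoothable} shows that their boundaries cannot be smoothed, even partially.

Fix $N\ge3$ and a primitive $N$-th root of unity $\zeta\in K$.
For a cycle $D=D_1+\dots+D_4$ of projective lines, let $\Pic^0(D)$ be the group of line bundles of degree zero on each component.
Holonomy in the direction $D_1,D_2,D_3,D_4$ identifies $\Pic^0(D)$ with $\Gm$, compatibly with extensions of the ground field.

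\begin{construction}\label{const:Halphen}
On each of the four toric boundary lines of $\bbP^1_K\times\bbP^1_K$, choose two distinct $K$-points away from the corners.
Let $S$ be the blowup at these eight points, and $D=D_1+\dots+D_4\in|-K_S|$ the strict transform of the toric boundary.
We have $D_i^2=-2$, so $D\cdot D_i=0$.
Set
\[\nu(S,D)\coloneqq\cO_S(D)|_D\in\Pic^0(D)=K^\times .\]
Multiplying the coordinate of one of the eight points by $\lambda$ multiplies $\nu(S,D)$ by $\lambda^{\pm1}$.
So we can choose the points such that $\nu(S,D)=\zeta$.

For $0<j<N$, the bundle $\cO_S(jD)|_D$ is a nontrivial element of $\Pic^0(D)$, hence has no cohomology.
The sequences
\[0\to\cO_S((j-1)D)\to\cO_S(jD)\to\cO_S(jD)|_D\to0\]
give $H^1(S,\cO_S((N-1)D))=0$.
Therefore a nowhere vanishing section of $\cO_S(ND)|_D$ lifts to $S$, and $|ND|$ has no base points.
By Bertini's theorem, we can choose a smooth curve $C\in|ND|$ over $K$ disjoint from $D$.
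\end{construction}

\begin{construction}\label{const:threefold}
Choose pairwise disjoint subsets $A_1,\dots,A_4\subset\Q^\times$ with $|A_i|=i$.
Let $X$ be the blowup of $S\times\bbP^1$ along the disjoint smooth curves
\[C\times\{0\}\qquad\text{and}\qquad D_i\times\{a\},\quad 1\le i\le4,\ a\in A_i .\]
Let $E$ be the strict transform of the anticanonical divisor $D\times\bbP^1+S\times\{0,\infty\}$.
Each center lies in exactly one component of this divisor and is transverse to the others.
So $E$ is an anticanonical normal crossing divisor.

Denote by $S_0$, $S_\infty$ and $R_i$ the strict transforms of $S\times\{0\}$, $S\times\{\infty\}$ and $D_i\times\bbP^1$.
Reading indices modulo four, put $V_i\coloneqq R_i\cap R_{i+1}$.
The surfaces $S_0$ and $S_\infty$ are isomorphic to $S$, so they have $b_2=10$.
The surface $R_i$ is the blowup of $\bbP^1\times\bbP^1$ at $|A_{i-1}|+|A_{i+1}|\le6$ points, so it has $b_2\le8$.
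The curve $V_i$ meets the exceptional divisor over $D_j\times\{a\}$ once if $j\in\{i,i+1\}$, and not otherwise.
It follows that
\begin{gather}
R_i\cdot V_i=R_i\cdot V_{i-1}=-|A_i|,\label{eq:labels}\\
E\cdot V_i=2-|A_i|-|A_{i+1}|<0,\qquad E\cdot(R_i\cap S_0)=E\cdot(R_i\cap S_\infty)=0.\label{eq:degrees}
\end{gather}
Finally, let $F$ be the exceptional divisor over $C\times\{0\}$.
It is disjoint from $S_\infty$ and from every $R_i$, and it cuts out $C\sim ND$ on $S_0$.
\end{construction}

\begin{prop}\label{prop:nu}
If $(X_\iota,E_\iota)$ and $(X_{\iota'},E_{\iota'})$ are deformation equivalent, then $\iota=\iota'$.
\end{prop}
\begin{proof}
We can connect the two pairs by a finite chain of holomorphic families over disks.
Each is topologically trivial as a family of pairs.
So we can transport along the chain the names $S_0,S_\infty,R_i,V_i$ of the strata, and the class $[F]\in H^2(X_\iota,\Z)$.

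Let $(X',E')$ be any fiber in the chain, and let $D'\coloneqq S_0\cap(R_1\cup\dots\cup R_4)$.
By the invariance of Hodge numbers, we have $H^2(X',\cO_{X'})=0$, and $H^1(\cO)$ vanishes on each component of $E'$.
Hence $[F]$ is the class of a line bundle $\cF$ on $X'$, and the restriction of $\cF$ to each component is determined by its Chern class.
Thus $\cF$ is trivial on $S_\infty$ and on every $R_i$, and $\cF|_{S_0}\simeq\cO_{S_0}(ND')$.

Choose a trivialization of $\cF$ on $S_\infty$.
The curve $R_i\cap S_\infty$ is connected and complete, so there is a unique trivialization on $R_i$ that agrees with it along this curve.
The trivializations on $R_i$ and $R_{i+1}$ agree at the point $V_i\cap S_\infty$, hence on all of $V_i$, and in particular at the point $V_i\cap S_0$.
So they glue to a trivialization of $\cF|_{D'}$.
We conclude that
\[\nu(S_0,D')^N=1.\]
Since $\nu(S_0,D')$ varies holomorphically over each disk, it is constant along the chain, with value $\iota(\zeta)$.

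Now take $(X',E')=(X_{\iota'},E_{\iota'})$.
The transported component $S_0$ has $b_2=10$, so it is one of the two copies of $S_{\iota'}$.
By \eqref{eq:labels}, the transported component $R_i$ is the component $R_i$ of $E_{\iota'}$, so the orientation of the cycle is preserved.
Therefore $\nu(S_0,D')=\iota'(\zeta)$, and $\iota=\iota'$.
\end{proof}

\begin{prop}\label{prop:unsmoothable}
Let $\Gamma$ be a smooth complex curve, $\cX\to\Gamma$ a flat projective morphism, and $\cE\subset\cX$ a closed subscheme flat over $\Gamma$.
If the fiber over $0\in\Gamma$ is $(X_\iota,E_\iota)$, then $(\cX,\cE)$ is a family of maximal pairs over a neighborhood of $0$.
\end{prop}
\begin{proof}
We drop the subscript $\iota$.
Near $0$, the morphism is smooth and $\cE$ is a relative Cartier divisor.
It is anticanonical on the fibers, because $H^1(X,\cO_X)=0$.

Let $\Sigma\subset E$ be the subscheme defined by the Jacobian ideal.
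Locally this ideal is $(x,y)$ or $(xy,yz,zx)$, so $\Sigma$ is the reduced union of the twelve double curves.
The sheaf of first order deformations of the singularities of $E$ is
\[\cT^1_E=\mathcal Ext^1(\Omega^1_E,\cO_E)\simeq\cO_X(E)|_\Sigma .\]
By \eqref{eq:degrees}, a global section vanishes on each $V_i$.
Each of the other eight double curves meets some $V_i$ and has degree zero, so the section vanishes there too.
Hence $H^0(E,\cT^1_E)=0$.

Let $t$ be a local parameter at $0$.
If $\cE$ is a locally trivial deformation modulo $t^k$, then the obstruction to local triviality modulo $t^{k+1}$ is a global section of $\cT^1_E$.
So $\cE$ is locally trivial to all orders.
By Artin approximation, it is a relative normal crossing divisor near the fiber over $0$.
The nearby fibers have smooth components and a 0-stratum by topological triviality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
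Statement (1) is Proposition \ref{prop:nu}.
The conjugate of $(X_\iota,E_\iota)$ by $\sigma$ is $(X_{\sigma\iota},E_{\sigma\iota})$.
As $K\ne\Q$, the deformation class of $(X_\iota,E_\iota)$ is not fixed by $\Aut(\C)$.

For (2), suppose that $(X_\iota,E_\iota)$ is the fiber over $b\in B(\C)$.
Let $B^\circ$ be as in Lemma \ref{lem:invariant}.
Choose a map from a smooth connected curve to $B_\C$ whose image contains $b$ and meets $B^\circ_\C$.
By Proposition \ref{prop:unsmoothable}, some fiber over $B^\circ(\C)$ is deformation equivalent to $(X_\iota,E_\iota)$.
This contradicts Lemma \ref{lem:invariant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
The claim in dimension three follows from (M1) and Theorem \ref{thm:roots}(2).

For a nonempty set $J$ of embeddings of $K$ and an integer $m\ge0$, let $P_{J,m}$ be the product of the pairs $(X_\iota,E_\iota)$ for $\iota\in J$, and of $\bbP^m$ with its toric boundary.
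We have $b_2(X_\iota)\ge22$.
A three-dimensional stratum of $P_{J,m}$ which is not a copy of some $X_\iota$ has $b_2\le11$.
A deformation of a maximal pair induces deformations of its strata, with their induced boundaries.
So by Proposition \ref{prop:nu}, the deformation class of $P_{J,m}$ determines $J$.
Thus $\sigma$ fixes this class if and only if $\sigma J=J$.

Taking $|J|=1$ and $m=n-3$, we see from Remark \ref{rem:surjection} that Conjecture \ref{conj:universal} fails in dimension $n$.
Taking for $J$ an orbit of a subgroup $H\subset\Gal(K/\Q)$, we obtain the field of definition $K^H$.
By the Kronecker-Weber theorem, every abelian number field is of this form.
\end{proof}

\section{Toric constructions}\label{sec:toric}

We now prepare for Theorem \ref{thm:positive}, working over $\C$.
Definition \ref{def:elementary} singles out a class of torus actions, and Proposition \ref{prop:model} compactifies them over their quotients by anticanonical divisors.
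Construction \ref{const:tower} and Proposition \ref{prop:local} provide actions in this class whose quotient is the singularity $A_4$.
By a \emph{volume form} we mean a nowhere vanishing regular form of top degree.

\begin{defin}\label{def:elementary}
An action of $\Gm$ on an affine variety $\Spec R$, with weight decomposition $R=\bigoplus_jR_j$, is \emph{elementary} if $R_1$ and $R_{-1}$ are nonzero and generate $R$ as an $R_0$-algebra.
For an action of $G=\Gm^r$ on an affine variety $M$, let $M_k$ be the affine quotient by the first $k$ factors.
The action is \emph{elementary} if for every $k<r$, the $(k+1)$-st factor acts elementarily on $M_k$.
\end{defin}

Taking invariants commutes with flat base change, so this property can be checked on an \'etale cover of $M\git G$.
It holds for $G$-torsors.

\begin{defin}
A \emph{model} over an affine variety $C$ is a triple $(X,E,\Omega)$, where $X$ is a smooth variety projective over $C$, $E\subset X$ is a normal crossing divisor with smooth components, and $\Omega$ is a generator of $\omega_X(E)$.
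We require that $E$ be the support of an effective divisor which is ample over $C$.
\end{defin}

\begin{prop}\label{prop:model}
Let $M$ be a smooth affine variety with an elementary action of $G=\Gm^r$ preserving a volume form $\Omega$.
Then there is a $G$-equivariant model $(X,E,\Omega)$ over $M\git G$ with $X\setminus E=M$.
Over any open subset of $M\git G$ where $M$ is a $G$-torsor, $X$ is the associated $(\bbP^1)^r$-bundle and $E$ is its toric boundary.
\end{prop}

\begin{lem}\label{lem:cut}
Let a torus $G$ act on an affine variety $C$ and, compatibly, on a model $(X,E,\Omega)$ over $C$, preserving $\Omega$.
Assume that a subgroup $\Gm\subset G$ acts elementarily on $C$.
Then there is a $G$-equivariant model $(X',E',\Omega)$ over $C\git\Gm$ containing $X$ as an open subset, with $X'\setminus E'=X\setminus E$.
\end{lem}
\begin{proof}
Write $C=\Spec R$, and let
\[\overline C\coloneqq\Proj\bigoplus_{d\ge0}\Big(\bigoplus_{|j|\le d}R_j\Big)s^d .\]
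By assumption $R_{\pm j}=(R_{\pm1})^j$ for $j>0$, so this graded ring is generated in degree one over $R_0$.
Hence $\overline C$ is projective over $C\git\Gm$, the divisor $H\coloneqq\{s=0\}$ is ample, and $\overline C$ is covered by $D_+(s)=C$ and the charts $D_+(fs)$ for $f\in R_1\cup R_{-1}$.

For such an $f$, the action gives $\{f\ne0\}\simeq C^f\times\Gm$, where $C^f\coloneqq\{f=1\}\subset C$ and $f$ is the coordinate on $\Gm$.
The coordinate ring of $D_+(fs)$ is the subring of $R[f^{-1}]$ generated by $f^{-1}$ and the elements of weight zero.
So $D_+(fs)=C^f\times\bbA^1$, with coordinate $f^{-1}$ on $\bbA^1$, and $H$ is given by $f^{-1}=0$.

Let $(X^f,E^f)$ be the restriction of $(X,E)$ over $C^f$.
By equivariance, the restriction of $(X,E)$ over $\{f\ne0\}$ is $(X^f,E^f)\times\Gm$.
In particular, $X^f$ is smooth and $E^f$ has normal crossings.
We extend it over $D_+(fs)$ as $(X^f,E^f)\times\bbA^1$.
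If $f$ and $f'$ have the same weight, the two extensions agree over the intersection of the charts, because $f/f'$ is an invariant unit there.
If they have opposite weights, the intersection lies in $C$, because $(fs)(f's)=ff'\cdot s^2$ with $ff'\in R_0$.
By gluing, we obtain a smooth variety $X'$ with a proper $G$-equivariant map $\pi\colon X'\to\overline C$.

Let $E'$ be the sum of $\pi^*H$ and the closure of $E$.
The charts show that it has normal crossings and smooth components.
Since $\Omega$ is invariant, on $X^f\times\Gm$ it has the form $\Omega^f\wedge df/f$, where $\Omega^f$ generates $\omega_{X^f}(E^f)$.
So $\Omega$ generates $\omega_{X'}(E')$.
Finally, let $A$ be an effective divisor with support $E$ which is ample over $C$.
Its closure $\overline A$ is a product in each chart, hence is $\pi$-ample.
For $m\gg0$, the divisor $\overline A+m\pi^*H$ is ample over $C\git\Gm$ and has support $E'$.
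\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Start from the model $(M,\emptyset,\Omega)$ over $M_0=M$, and apply Lemma \ref{lem:cut} to the factors of $G$ in order.
The construction is local on $M\git G$.
For a trivial torsor, the $k$-th step replaces the $k$-th factor $\Gm$ by $\bbP^1$.
\end{proof}

\begin{construction}\label{const:tower}
For a $\C$-algebra $B$ and $w\in B$, put $B\langle w\rangle\coloneqq B[u,v]/(uv-w)$.
Let $\Gm$ act on
\[B\langle w\rangle\langle w'\rangle=B[u,v,u',v']/(uv-w,\ u'v'-w')\]
with weights $1,-1,-1,1$ on $u,v,u',v'$.
The ring is generated in weights $0$ and $\pm1$.
The invariants of $B[u,v,u',v']$ are generated by $uv$, $u'v'$, $uu'$, $vv'$, with the single relation $(uu')(vv')=(uv)(u'v')$.
So the invariant subring of $B\langle w\rangle\langle w'\rangle$ is $B\langle ww'\rangle$, with generators $uu'$ and $vv'$.
We call this step a \emph{merge}.

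Let $P_j$ be the polynomial ring in $2^j$ variables $u_I$, indexed by the subsets $I\subset\{1,\dots,j\}$.
Embed $P_j$ in $P_{j+1}$ by $u_I\mapsto u_Iu_{I\cup\{j+1\}}$.
The product of all the variables is preserved; we denote it by $z$.
The ring $P_{j+1}$ is obtained from $P_j$ by applying $\langle u_I\rangle$ for all $I$.
So $2^j-1$ merges lead from $P_{j+1}\langle z\rangle^m$ to $P_j\langle z\rangle^{m+1}$, where the exponent denotes repetition.
In $15+7+3+1=26$ merges, we pass from $P_5$ to
\[\C[z]\langle z\rangle^5=\C[z,x_1,y_1,\dots,x_5,y_5]/(x_iy_i-z),\qquad x_i=\prod_{I\ni i}u_I,\quad y_i=\prod_{I\not\ni i}u_I .\]
Fix $a\in\{1,2\}$.
Three further merges lead to $\C[z]\langle z^a\rangle\langle z^{5-a}\rangle$, whose first pair of generators is $x_1\cdots x_a$ and $y_1\cdots y_a$.
A last merge, in which $x_1\cdots x_a$ has weight $1$, leads to $\C[z]\langle z^5\rangle$.

All the gradings involved are monomial.
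So by induction, the ring reached after $k$ merges is $\C[\Lambda_k\cap\bbN^{32}]$, for lattices
\[\Z^{32}=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_{30},\qquad\Lambda_k/\Lambda_{k+1}\simeq\Z .\]
Here $\Lambda_k\cap\bbN^{32}$ generates $\Lambda_k$, since it contains the exponent $(1,\dots,1)$ of $z$.
The groups $H_k\coloneqq\Hom(\Z^{32}/\Lambda_k,\Gm)$ form a complete flag of subtori in
\[H\coloneqq H_{30}=\Big\{(t_I)\in\Gm^{32}\ \Big|\ \prod_It_I=\prod_It_I^{|I|}=1\Big\},\]
and $H_{k+1}/H_k$ acts elementarily on $\bbA^{32}\git H_k$.
\end{construction}

From now on, let $G\coloneqq\Gm^{31}$, and regard $\mu_5$ as a subgroup of the last factor.
Let $\bbA^2_+$ and $\bbA^2_-$ denote the representations of $\mu_5$ with weights $(1,-1)$ and $(2,-2)$ respectively.

\begin{prop}\label{prop:local}
There are smooth affine $G$-varieties $M_+$ and $M_-$ with the following properties:
\begin{enumerate}
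\item The action on $M_\pm$ is elementary and preserves a volume form.
\item $M_\pm$ contains $G\times^{\mu_5}\bbA^2_\pm$ as an invariant open subset, and this inclusion identifies $M_\pm\git G$ with $\bbA^2_\pm/\mu_5$.
The complement lies over the origin, and is the product of $\bbA^2$ with an affine scheme.
\item $M_+$ has a $G$-fixed point, and $M_-$ has none.
\item $M_\pm$ has an invariant open subset which is a $G$-torsor over the minimal resolution of $\bbA^2_\pm/\mu_5$.
\end{enumerate}
\end{prop}
\begin{proof}
We first study the action of $H$ on $\bbA^{32}$.
It preserves the standard volume form, because $\prod t_I=1$.
Write $\mathbf 5\coloneqq\{1,\dots,5\}$, and call $u_I$ a \emph{middle} coordinate if $I\ne\emptyset,\mathbf 5$.
The projection of $H$ to the torus of the thirty middle coordinates is surjective.
Its kernel consists of the elements with $(t_{\mathbf 5},t_\emptyset)=(\eta,\eta^{-1})$ and $\eta^5=1$.
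So the open set where no middle coordinate vanishes is induced, from this kernel to $H$, from the plane where all middle coordinates equal $1$.
The generators $z$, $\prod u_I^{|I|}$, $\prod u_I^{5-|I|}$ of the invariant ring $\C[z]\langle z^5\rangle$ restrict on this plane to $u_\emptyset u_{\mathbf 5}$, $u_{\mathbf 5}^5$, $u_\emptyset^5$.
They are divisible by every middle coordinate.
So the complement of the open set lies over the origin.
It is the product of $\bbA^2$ with the union of the coordinate hyperplanes in $\bbA^{30}$.

The element $\eta$ acts on $x_1\cdots x_a$ by $\eta^a$, so its image in $H/H_{29}=\Gm$ is $\xi\coloneqq\eta^a$.
We identify the kernel with $\mu_5$ by means of $\xi$.
Then the plane is $\bbA^2_+$ for $a=1$, and $\bbA^2_-$ for $a=2$.
Choose an isomorphism $H\simeq\Gm^{30}$ under which $H_k$ is the product of the first $k$ factors, and the last coordinate is the given character of $H/H_{29}$.
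Then $\mu_5$ is embedded by $\xi\mapsto(\xi^{c_1},\dots,\xi^{c_{29}},\xi)$ for some integers $c_i$.
After replacing the last factor by the one-parameter subgroup $(c_1,\dots,c_{29},1)$, we may assume that $\mu_5$ lies in the last factor in the standard way.
Thus $G=\Gm\times H$, for either value of $a$.

For $a=2$, let $M_-\coloneqq\Gm\times\bbA^{32}$, where the first factor of $G$ acts by translation.
For $a=1$, let $M_+\coloneqq\Spec P_5\langle u_{\{1\}}\rangle\simeq\bbA^{33}$, where $(s,t)\in\Gm\times H$ multiplies the two new variables $u,v$ by $st_{\{1\}}$ and $s^{-1}$.
In both cases the first factor acts elementarily with quotient $\bbA^{32}$.
Properties (1) and (2) follow from the discussion above.
The origin of $M_+$ is fixed, while the first factor acts freely on $M_-$; this gives (3).

For (4), note that $\{v\ne0\}\subset M_+$ is equivariantly isomorphic to $\Gm\times\bbA^{32}$.
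So it suffices to consider $H$ acting on $\bbA^{32}$.
Let $I_j\coloneqq\{1,\dots,j\}$.
For $0\le j\le4$, let $O_j$ be the open set where all coordinates other than $u_{I_j}$ and $u_{I_{j+1}}$ are nonzero.
The vectors $(1,j)$ and $(1,j+1)$ form a basis of $\Z^2$, so $H$ projects isomorphically onto the torus of the other thirty coordinates.
Hence $O_j\simeq H\times\bbA^2$.
The union of the $O_j$ is an $H$-torsor over the smooth toric surface with rays $(1,0),\dots,(1,5)$, which is the minimal resolution.
\end{proof}

\section{Affine constructions}\label{sec:affine}

Here we glue the two local models into a global one.
Lemmas \ref{lem:topology} and \ref{lem:swap} describe the base surface.
Construction \ref{const:W} defines the variety $W$, and Proposition \ref{prop:pair} compactifies it.

Let $Y\subset\bbA^5$ be the surface defined by
\[x_{i-1}x_{i+1}=1+x_i,\qquad i\in\Z/5,\]
and let $g$ be the cyclic shift of the coordinates.
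Both are defined over $\Q$.
It is classical that the closure $\overline Y\subset\bbP^5$ is the anticanonically embedded smooth del Pezzo surface of degree five, and that the hyperplane at infinity cuts out a pentagon of lines.
These lines are permuted cyclically by $g$.
The form $\omega\coloneqq d\log x_1\wedge d\log x_2$ is a $g$-invariant volume form on $Y$, with simple poles along the pentagon.

Let $L_i\coloneqq\{x_i=0\}\subset Y$.
On $L_i$ the equations reduce to $x_{i\pm1}=-1$ and $x_{i+2}+x_{i-2}=-1$.
So $L_i\simeq\bbA^1$, and for $j\ne i$, it meets $L_j$ exactly when $j=i\pm2$.

\begin{lem}\label{lem:topology}
The surface $Y$ is simply connected.
We have $H^2_c(Y,\Q)=\Q(0)$ and $H^4_c(Y,\Q)=\Q(-2)$, and $H^k_c(Y,\Q)=0$ for all other $k$.
\end{lem}
\begin{proof}
The functions $x_1,x_2$ identify $T\coloneqq Y\setminus(L_1\sqcup L_2)$ with $\Gm^2$.
Their orders of vanishing are $(1,0)$ along $L_1$ and $(0,1)$ along $L_2$.
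So small loops around $L_1$ and $L_2$ generate $\pi_1(T)$, which surjects onto $\pi_1(Y)$.
Hence $\pi_1(Y)=1$, and $H^3_c(Y,\Q)=0$ by Poincar\'e duality.
The connecting map from $H^2_c(L_1\sqcup L_2)=\Q(-1)^2$ to $H^3_c(T)=\Q(-1)^2$ is therefore an isomorphism, and the long exact sequence gives the rest.
\end{proof}

The fixed points of $g$ on $\overline Y$ are the two points $p_\pm\in Y$ whose coordinates all equal $\tau_\pm\coloneqq(1\pm\sqrt5)/2$.
On $T$ we have $g(x_1,x_2)=(x_2,(1+x_2)/x_1)$.
So the differential of $g$ at $p_\pm$ has determinant $1$ and trace $1/\tau_\pm$, where
\begin{equation}\label{eq:traces}
1/\tau_+=2\cos(2\pi/5),\qquad1/\tau_-=2\cos(4\pi/5).
\end{equation}
Let $e^{2\pi\sqrt{-1}/5}\in\mu_5$ act by $g$.
Then the tangent space at $p_\pm$ is $\bbA^2_\pm$.
Let $Z\coloneqq Y/\mu_5$, let $q_\pm\in Z$ be the image of $p_\pm$, and let $Z^\circ\coloneqq Z\setminus\{q_+,q_-\}$.

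\begin{lem}\label{lem:swap}
No automorphism of the complex variety $Z$ maps $q_+$ to $q_-$.
\end{lem}
\begin{proof}
First we claim that the $L_i$ are the only curves in $Y$ isomorphic to $\bbA^1$.
Consider a morphism $\bbA^1\to Y$ whose image lies in no $L_i$.
It is given by nonzero polynomials, of degrees $d_i\ge0$ with $d_{i-1}+d_{i+1}\le d_i$.
Summing over $i$ gives $\sum d_i\le0$, so the morphism is constant.
This proves the claim.

Now suppose that an automorphism of $Z$ maps $q_+$ to $q_-$.
It preserves the smooth locus $Z^\circ$, whose universal cover is $Y\setminus\{p_+,p_-\}$ by Lemma \ref{lem:topology}.
So it lifts to an automorphism $\varphi$ of this finite cover normalizing $\mu_5$.
By normality, $\varphi$ extends to $Y$, and $\varphi(p_+)=p_-$.
By the claim, $\varphi$ acts on the incidence graph of the $L_i$.
This graph is a cycle of length five, on which $\mu_5$ acts faithfully by rotations.
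It follows that $\varphi g\varphi^{-1}=g^{\pm1}$.
Then the differentials of $g$ at $p_+$ and $p_-$ have the same trace, contradicting \eqref{eq:traces}.
\end{proof}

\begin{construction}\label{const:W}
Let $W^\circ\coloneqq G\times^{\mu_5}Y$.
It maps to $Z$, and is a $G$-torsor over $Z^\circ$.

Choose eigenfunctions of $\mu_5$ on $Y$ which form local coordinates centered at $p_\pm$.
They define an equivariant map $Y\to\bbA^2_\pm$, \'etale at $p_\pm$.
By Luna's fundamental lemma \cite{Luna}, there is an affine open neighborhood $Z_\pm$ of $q_\pm$ such that $Z_\pm\to\bbA^2_\pm/\mu_5$ is \'etale, and the preimage of $Z_\pm$ in $Y$ is the pullback of $\bbA^2_\pm$.
We shrink $Z_\pm$ so that it omits $q_\mp$, and so that $q_\pm$ is its only point over the origin.
Put
\[W_\pm\coloneqq Z_\pm\times_{\bbA^2_\pm/\mu_5}M_\pm .\]
By Proposition \ref{prop:local}(2), $W_\pm$ contains $W^\circ|_{Z_\pm}$ as a dense open subset, and the two coincide over $Z_\pm\setminus\{q_\pm\}$.
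So $W_+$, $W_-$ and $W^\circ|_{Z^\circ}$ glue to a smooth $G$-variety $W$ of dimension $33$ containing $W^\circ$.
It is affine over $Z$, hence affine, and $W\git G=Z$.
The action is elementary, because it is so \'etale locally on $Z$.
By Proposition \ref{prop:local}(3), the image of the fixed locus $W^G$ in $Z$ is $\{q_+\}$.

The product of $\omega$ with an invariant volume form on $G$ descends to a $G$-invariant volume form $\Omega$ on $W^\circ$.
The pullback of the volume form of $M_\pm$ is a $G$-invariant volume form on $W_\pm$.
The ratio of the two is an invariant unit on $W^\circ|_{Z_\pm}$, that is, a unit on $Z_\pm$.
So $\Omega$ extends to a volume form on $W$.
\end{construction}

\begin{prop}\label{prop:pair}
The variety $W$ is the interior of a positive maximal pair $(X,E)$, to which the action of $G$ extends.
Moreover, $W$ contains an open subset isomorphic to $\Gm^{33}$.
\end{prop}
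\begin{proof}
Proposition \ref{prop:model} gives a model $(X_0,E_0,\Omega)$ over $Z$ with $X_0\setminus E_0=W$.
Over $Z^\circ$, it is the quotient of $(\bbP^1)^{31}\times(Y\setminus\{p_+,p_-\})$ by $\mu_5$.

Let $\widehat Y$ be the blowup of $\overline Y$ at the five corners of the pentagon.
The boundary $\widehat Y\setminus Y$ is a cycle of ten curves, along which $\omega$ has simple poles.
The group $\mu_5$ acts freely on $\widehat Y\setminus\{p_+,p_-\}$.
So $\widehat Z\coloneqq\widehat Y/\mu_5$ is smooth near $\Delta\coloneqq\widehat Z\setminus Z$, and $\Delta$ is an anticanonical cycle of two smooth rational curves.
Glue $X_0$ over $Z^\circ$ to
\[\big((\bbP^1)^{31}\times(\widehat Y\setminus\{p_+,p_-\})\big)/\mu_5 .\]
We obtain a smooth $G$-variety $X$ with a proper map $\pi\colon X\to\widehat Z$.
The divisor $E\coloneqq X\setminus W$ is the sum of $\pi^*\Delta$ and the closure of $E_0$.
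It has normal crossings and smooth components, it has 0-strata over the nodes of $\Delta$, and $\Omega$ generates $\omega_X(E)$.

Let $A$ be the closure of an effective divisor with support $E_0$ which is ample over $Z$.
Near $\Delta$, it restricts on each fiber to a positive combination of all the toric divisors of $(\bbP^1)^{31}$.
So $A$ is $\pi$-ample.
On $\widehat Y$, a large multiple of the pullback of the pentagon, minus the five exceptional curves, is an invariant ample divisor with support $\widehat Y\setminus Y$.
It descends to an ample divisor $A'$ on $\widehat Z$ with support $\Delta$.
For $m\gg0$, the divisor $A+m\pi^*A'$ is ample with support $E$.
Hence $(X,E)$ is a positive maximal pair.

By Proposition \ref{prop:local}(4), $W$ has an open subset which is a $G$-torsor over the minimal resolution $\widetilde Z$ of $Z$.
This resolution is crepant, so $\widetilde Z$ is the complement of an anticanonical cycle in a smooth projective rational surface.
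By \cite[Proposition 1.3]{GHK}, after blowing up nodes of the cycle, such a pair is a blowup of a toric surface at smooth points of its boundary.
Therefore $\widetilde Z$ contains an open copy of $\Gm^2$.
Every $G$-torsor over $\Gm^2$ is trivial, which proves the last statement.
\end{proof}

\section{Rigidity and conjugation}\label{sec:rigidity}

It remains to prove statements (2) and (3) of Theorem \ref{thm:positive}.
Both follow from one computation of Hodge numbers.

\begin{prop}\label{prop:Hodge}
Let $(X',E')$ be any maximal pair with interior $W$.
Then
\[H^1\big(X',T_{X'}(-\log E')\big)=0,\qquad h^0\big(X',T_{X'}(-\log E')\big)\le31 .\]
\end{prop}
\begin{proof}
Contraction with a generator of $\omega_{X'}(E')$ identifies $T_{X'}(-\log E')$ with $\Omega^{32}_{X'}(\log E')$.
By the degeneration of the logarithmic Hodge spectral sequence \cite[Corollaire 3.2.13]{Deligne} and Poincar\'e duality,
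\[H^q\big(X',\Omega^{32}_{X'}(\log E')\big)=\Gr^{32}_FH^{32+q}(W)=\big(\Gr^1_FH^{34-q}_c(W)\big)^\vee .\]
By Proposition \ref{prop:local}(2), the complement $W\setminus W^\circ$ is a product with $\bbA^2$.
So its cohomology with compact support has $\Gr^1_F=0$ in all degrees.
Thus
\[\Gr^1_FH^k_c(W)=\Gr^1_FH^k_c(W^\circ)=\big(\Gr^1_FH^k_c(G\times Y)\big)^{\mu_5}.\]
The group $H^{31+j}_c(G,\Q)$ is a sum of $\binom{31}{j}$ copies of $\Q(-j)$.
By Lemma \ref{lem:topology} and the K\"unneth formula, the only contribution to $\Gr^1_FH^*_c(G\times Y)$ is $H^{32}_c(G)\otimes H^2_c(Y)$.
It lies in degree $34$ and has dimension $31$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The pair and statement (1) are given by Proposition \ref{prop:pair}.

For (2), consider a family of maximal pairs over a connected base, one of whose fibers has interior $W$.
The numbers $h^q(\Omega^p(\log))$ are constant in the family, since they are upper semicontinuous and add up to the Betti numbers of the interior.
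So by Proposition \ref{prop:Hodge}, the group $H^1(T(-\log))$ vanishes on every fiber.
This group is the tangent space to the versal deformation of the pair (see \cite{Kawamata}).
Hence every fiber is rigid, and the isomorphism class of the fibers is locally constant on the base.

For (3), recall that the spaces of logarithmic forms on $W$ do not depend on the choice of a normal crossing compactification.
In top degree, this space is $\C\Omega$.
So the space
\[\mathfrak g(W)\coloneqq\{v\in H^0(W,T_W)\mid\text{the contraction of }\Omega\text{ with }v\text{ is logarithmic}\}\]
is intrinsic to the variety $W$.
It equals $H^0(X,T_X(-\log E))$ and contains $\Lie G$.
By Proposition \ref{prop:Hodge}, we have $\mathfrak g(W)=\Lie G$.
Consequently $W$ determines the pointed surface $(Z,q_+)$: the ring $\cO(Z)$ consists of the functions killed by $\mathfrak g(W)$, and $q_+$ is the image of the common zero locus of $\mathfrak g(W)$.

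This recipe is algebraic, so it associates to $W^\sigma$ the conjugate of $(Z,q_+)$.
The surface $Z$ is defined over $\Q$, and $\sigma(\tau_+)=\tau_-$.
So the conjugate is $(Z,q_-)$.
An isomorphism $W\simeq W^\sigma$ would give an automorphism of $Z$ taking $q_+$ to $q_-$, which Lemma \ref{lem:swap} excludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:involution}]
The mirror algebras of $(X,E)$ and $(X^\sigma,E^\sigma)$ are isomorphic by (M2).
By Theorem \ref{thm:positive}(2), every sequence of deformations of maximal pairs and isomorphisms of interiors that starts at $(X,E)$ ends at a pair with interior isomorphic to $W$.
By Theorem \ref{thm:positive}(3), it cannot end at $(X^\sigma,E^\sigma)$.
So two different deformation types have the same mirror, which is impossible for an involution.
Furthermore, the deformation class of $(X,E)$ is not fixed by $\sigma$.
By Remark \ref{rem:surjection}, Conjecture \ref{conj:universal} fails for $(X,E)$ with any polarization.
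\end{proof}

\end{document}
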